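# A short explicit construction of independent random matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duffie and Sun proved by nonstandard analysis that a continuum of agents can undergo independent random mutation, matching and type change in every period. We give a short proof that uses only textbook measure theory. All the randomness comes from one formula, $u((s,x),(t,y))=x(t)+y(s) \bmod 1$, and the matchings exchange rectangles of equal area in the unit square. We also prove their two static theorems.

## 1. Known results and what is new

The main theorem of Duffie and Sun [4, Theorem 3.1] asserts the existence of a dynamical system with random mutation, partial matching and type changing that is Markov conditionally independent in types. Their proof has four ingredients:

1. Loeb measures and Keisler's Fubini theorem;
2. counting estimates for hyperfinite matchings;
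3. Fubini and Ionescu–Tulcea theorems for Loeb transition probabilities;
4. the exact law of large numbers [8], applied in each period.

Duffie, Qiao and Sun [3] extended the theorem to directed search and enduring partnerships, and a further extension is in [1]. These proofs replace the infinite product in item 3 by a hyperfinite one, but keep the other ingredients.

Standard methods are known for two related problems. Podczeck [6] constructed Fubini extensions carrying a continuum of independent random variables without nonstandard analysis; earlier constructions are in [8, 9]. Podczeck and Puzzello [7] did the same for static random matching, allowing infinitely many types. All the proofs of the dynamic theorem that I know are nonstandard.

**What is new.** Sections 3 and 4 prove the dynamic theorem at full strength with none of the four ingredients above. No existence result for Fubini extensions or static matchings is assumed. There are two simplifications.

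* The Fubini extension comes from a single symmetric formula, which to my knowledge is new. It needs no ultrafilter, ordinal or transfinite recursion.
* The entire dynamics is drawn deterministically in the unit square. The formula gives each agent a random point of the square, and it carries involutions of the square to matchings of agents. Independence then needs no estimate, and the sample space is never enlarged.

We use the ordinary Fubini theorem, the $\pi$–$\lambda$ theorem, monotone convergence, and products of arbitrarily many probability spaces. Recall that a set in a product $\sigma$-algebra depends on only countably many coordinates.

Several ideas are borrowed. Restricting a product measure to a set of full outer measure goes back to Doob [2]. Obtaining independence by altering sample functions on null sets is the idea behind [6, 7]. Lemma 2, proved below, is in the spirit of the extension arguments in [5, 6]. Sorting agents by their own and their partner's type before pairing them appears in hyperfinite form in [3].

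Section 5 proves the static Theorems 2.4 and 2.6 of [4]. It is not needed for the main theorem.

## 2. Statement

For a function $f$ on $I\times\Omega$, write $f_i=f(i,\cdot)$ and $f_\omega=f(\cdot,\omega)$. Sections of sets are written in the same way.

Let $(I,\mathcal I,\lambda)$ and $(\Omega,\mathcal F,P)$ be probability spaces. A probability space $(I\times\Omega,\mathcal W,Q)$ extending their product is a *Fubini extension* if, for every $Q$-integrable $f$, almost all sections $f_i$ and $f_\omega$ are integrable, their integrals are integrable, and
$$\int f\,dQ=\int_I\int_\Omega f_i\,dP\,d\lambda=\int_\Omega\int_I f_\omega\,d\lambda\,dP .$$

A *full matching* of a set is an involution without fixed points. A *partial matching* of $I$ is a map $I\to I\cup\{J\}$ that restricts to a full matching of the agents not sent to $J$. The symbol $J$ means "unmatched".

Let $S=\{1,\dots,K\}$ be the set of types. The parameters are an initial distribution $p^0$ on $S$, a stochastic matrix $b=(b_{kl})$, no-match probabilities $q\in[0,1]^S$, and distributions $\nu_{kl}$ on $S$ for $k,l\in S$. Put $\nu_{kJ}=\delta_k$. For a distribution $w$ on $S$, put
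$$\kappa^w_k(J)=q_k,\qquad \kappa^w_k(l)=\frac{(1-q_k)(1-q_l)w_l}{\sum_r(1-q_r)w_r}\quad(l\in S),$$
with $0/0=0$, as in [4]. If $w_k>0$, then $\kappa_k^w$ is a distribution on $S\cup\{J\}$. This includes the case of a zero denominator, because then $q_k=1$. Also
$$w_k\,\kappa^w_k(l)=w_l\,\kappa^w_l(k)\qquad(k,l\in S).\tag{1}$$

A *dynamical system* with these parameters on a Fubini extension consists of a measurable $\alpha^0:I\to S$ with law $p^0$ and, for each $n\ge1$:

* $\mathcal W$-measurable maps $h^n,\alpha^n:I\times\Omega\to S$, the types after mutation and at the end of period $n$;
* a map $\pi^n:I\times\Omega\to I\cup\{J\}$ such that every $\pi^n_\omega$ is a partial matching and the partner's type $g^n(i,\omega)=h^n(\pi^n(i,\omega),\omega)$ is $\mathcal W$-measurable. Here $h^n(J,\omega)=J$.

Put $\bar p^{\,n}_k=\int\lambda(h^n_\omega=k)\,dP$. It is required that for every agent $i$, whenever the conditioning event has positive probability,
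$$\begin{aligned}
P(h^n_i=l\mid\alpha^{n-1}_i=k)&=b_{kl},\\
P(g^n_i=c\mid h^n_i=k)&=\kappa^{\bar p^{\,n}}_k(c),\\
P(\alpha^n_i=l\mid h^n_i=k,\ g^n_i=c)&=\nu_{kc}(l).
\end{aligned}\tag{T}$$

Write $\mathbf a_i=(\alpha_i^0,\dots,\alpha_i^{n-1})$. The system is *Markov conditionally independent in types* if for each $n$, almost every $i$ and almost every $j$,
$$\begin{aligned}
P(h^n_i=k,h^n_j=l\mid \mathbf a_i,\mathbf a_j)&=P(h^n_i=k\mid\alpha_i^{n-1})\,P(h^n_j=l\mid\alpha_j^{n-1}),\\
P(g^n_i=c,g^n_j=d\mid \mathbf a_i,h^n_i,\mathbf a_j,h^n_j)&=P(g^n_i=c\mid h^n_i)\,P(g^n_j=d\mid h^n_j),\\
P(\alpha^n_i=k,\alpha^n_j=l\mid \mathbf a_i,h^n_i,g^n_i,\mathbf a_j,h^n_j,g^n_j)&=P(\alpha^n_i=k\mid h^n_i,g^n_i)\,P(\alpha^n_j=l\mid h^n_j,g^n_j).
\end{aligned}\tag{M}$$
Here $k,l\in S$ and $c,d\in S\cup\{J\}$. These are conditions (1)–(7) of [4].

**Theorem 1.** *There is a Fubini extension, with an atomless agent space, that carries, for every choice of $(p^0,b,q,\nu)$, a dynamical system with these parameters that is Markov conditionally independent in types.*

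*Moreover, the cross-sectional distribution of type histories is the same for every $\omega$, and every $\pi^n_\omega$ preserves $\lambda$ when unmatched agents are regarded as fixed points.*

The first sentence is Theorem 3.1 of [4], with one space serving all parameters.

## 3. An explicit Fubini extension

**Lemma 2.** *Let $(I,\mathcal I,\lambda)$ and $(\Omega,\mathcal F,P)$ be complete probability spaces, and let $(X,\mathcal X,\mu)$ be a probability space. Let $u:I\times\Omega\to X$ have measurable sections $u_i$ and $u_\omega$. Suppose that for each $A\in\mathcal I$, $B\in\mathcal F$ and $U\in\mathcal X$,*
$$\begin{aligned}
P(B\cap\{u_i\in U\})&=P(B)\mu(U)&&\text{for almost every } i,\\
\lambda(A\cap\{u_\omega\in U\})&=\lambda(A)\mu(U)&&\text{for almost every }\omega .
\end{aligned}\tag{2}$$
*The exceptional sets may depend on $A,B,U$. Then $u$ is measurable on some Fubini extension.*

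*Proof.* For $E\in\mathcal I\otimes\mathcal F\otimes\mathcal X$, let $\hat E=\{(i,\omega):(i,\omega,u(i,\omega))\in E\}$. These sets have measurable sections. They form a $\sigma$-algebra $\mathcal W$ that contains $\mathcal I\otimes\mathcal F$ and makes $u$ measurable. We claim that
$$P(\hat E_i)=(P\otimes\mu)(E_i)\ \text{ for a.e. } i,\qquad \lambda(\hat E_\omega)=(\lambda\otimes\mu)(E_\omega)\ \text{ for a.e. }\omega .$$
For $E=A\times B\times U$, this is (2). The claim is preserved by complements and countable disjoint unions, so it holds for all $E$ by the $\pi$–$\lambda$ theorem.

By completeness and the ordinary Fubini theorem, the two left sides are measurable functions, each with integral $(\lambda\otimes P\otimes\mu)(E)$. We may therefore define
$$Q(W)=\int P(W_i)\,d\lambda=\int\lambda(W_\omega)\,dP\qquad(W\in\mathcal W).$$
This is a probability measure by monotone convergence, and it extends $\lambda\otimes P$. The display is the Fubini property for indicators. Linearity and monotone convergence extend it to nonnegative functions, and then to integrable ones. ∎

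**Traces.** Suppose a subset $Y$ of a probability space meets every measurable set of positive measure. Giving $E\cap Y$ the measure of $E$ defines a probability measure on $Y$, the *trace*. Indeed, sets with equal traces differ by a null set, and sets with disjoint traces intersect in a null set. Restricting random variables to $Y$ does not change their joint law.

**The spaces.** Let $\mathbb T=[0,1)$, with addition modulo 1 and Lebesgue measure. Let
$$V=\{x:\mathbb T\to\mathbb T\ :\ x(r)=0\text{ for all but countably many }r\}.$$
A nonempty measurable subset of the product space $\mathbb T^{\mathbb T}$ depends on countably many coordinates, so it meets $V$. Give $V$ the trace of the product measure.

Let both $(I,\mathcal I,\lambda)$ and $(\Omega,\mathcal F,P)$ be the completion of the product $\mathbb T\times V$. Write agents as $i=(s,x)$ and states as $\omega=(t,y)$, and call $s$ the *label* of $i$.

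On $I$, the coordinates $s$ and $x(r)$, $r\in\mathbb T$, are independent and uniform. In particular, $\lambda$ is atomless. Every measurable set agrees, up to a null set, with an event determined by countably many of these coordinates. The same holds on $\Omega$.

**The process.** Define
$$\boxed{\,u(i,\omega)=x(t)+y(s)\in\mathbb T.\,}$$
For fixed $i$, the term $x(t)$ vanishes except for countably many $t$. For fixed $\omega$, the term $y(s)$ vanishes except for countably many $s$. Hence
$$u_i=y(s)\quad P\text{-a.s., for every }i;\qquad u_\omega=x(t)\quad\lambda\text{-a.e., for every }\omega.\tag{3}$$
So all sections of $u$ are measurable and uniform.

A given $B\in\mathcal F$ is independent of $y(s)$ for all but countably many $s$. A given $A\in\mathcal I$ is independent of $x(t)$ for all but countably many $t$. Thus (2) holds, and Lemma 2 gives a Fubini extension on which $u$ is measurable.

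Give each agent a random point of the square $Z=\mathbb T^2$ through the $\mathcal W$-measurable map
$$z(i,\omega)=(s,u(i,\omega)).$$
It has three properties.

* **(a)** For every $i=(s,x)$, the point $z_i$ is uniform on the segment $\{s\}\times\mathbb T$. Agents with distinct labels have mutually independent points.
* **(b)** For every $\omega$, the map $z_\omega$ is uniformly distributed on $Z$.
* **(c)** For every $\omega=(t,y)$, the map $\Psi_\omega(i)=(z_\omega(i),\,x|_{\mathbb T\setminus\{t\}})$ is a bijection from $I$ onto $Z\times V_t$. Here $V_t$ is the set of countably supported functions $\mathbb T\setminus\{t\}\to\mathbb T$.

Properties (a) and (b) follow from (3). For (c), the omitted coordinate is recovered as $x(t)=u-y(s)$.

## 4. Proof of Theorem 1

A *rectangle* is a nonempty product of two intervals of the form $[\cdot,\cdot)$. To *cut* a rectangle according to a probability vector is to divide it by horizontal lines into rectangles with those proportions of its area. Zero entries produce no piece.

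**Step 1: draw the types in the square.** Divide $Z$ into vertical strips of widths $p^0_k$, one rectangle for each $k$ with $p^0_k>0$. Let $A^0=k$ on strip $k$. For $n=1,2,\dots$, refine the current finite partition three times.

1. Cut each rectangle on which $A^{n-1}=k$ according to $(b_{kl})_l$. Let $H^n=l$ on piece $l$.
2. Let $w^n_k$ be the area of $\{H^n=k\}$. Cut each rectangle on which $H^n=k$ according to $\kappa^{w^n}_k$. Let $G^n=c$ on piece $c$. (If there is such a rectangle, then $w^n_k>0$, so $\kappa_k^{w^n}$ is a probability vector.)
3. Cut each rectangle on which $(H^n,G^n)=(k,c)$ according to $\nu_{kc}$. Let $A^n=l$ on piece $l$.

**Step 2: match the points of the square.** Fix $n$. For $k,l\in S$, the set $Z_{kl}=\{H^n=k,\ G^n=l\}$ is a finite disjoint union of rectangles. Its area is $a_{kl}=w^n_k\kappa^{w^n}_k(l)$, and $a_{kl}=a_{lk}$ by (1).

Rescale each of these rectangles to height 1, keeping its area, and lay them side by side. This gives an area-preserving, piecewise affine bijection
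$$\varphi_{kl}:Z_{kl}\to[0,a_{kl})\times\mathbb T.$$
Both sides are empty if $a_{kl}=0$. Let $\tau(s,v)=(s,v+\tfrac12)$, and define
$$T_n=\varphi_{lk}^{-1}\circ\tau\circ\varphi_{kl}\ \text{ on }Z_{kl},\qquad T_n=\mathrm{id}\ \text{ on }\{G^n=J\}.$$
Then $T_n$ is an area-preserving involution of $Z$ that exchanges $Z_{kl}$ and $Z_{lk}$. Since $\tau$ has no fixed point, $T_n$ has none in $Z_{kk}$. So its fixed set is exactly $\{G^n=J\}$, and off that set $H^n\circ T_n=G^n$.

**Step 3: transfer to the agents.** Put
$$\alpha^n=A^n\circ z,\qquad h^n=H^n\circ z,\qquad \sigma^n_\omega=\Psi_\omega^{-1}\circ(T_n\times\mathrm{id})\circ\Psi_\omega .$$
By (c), $\sigma^n_\omega$ is an involution of $I$ with $z_\omega\circ\sigma_\omega^n=T_n\circ z_\omega$. It fixes $i$ exactly when $G^n(z(i,\omega))=J$. Let $\pi^n(i,\omega)=J$ in that case, and $\pi^n(i,\omega)=\sigma^n_\omega(i)$ otherwise.

Every $\pi^n_\omega$ is then a partial matching, and by Step 2 the partner's type is
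$$g^n=G^n\circ z .$$
Hence $\alpha^n$, $h^n$ and $g^n$ are $\mathcal W$-measurable. The initial type $\alpha^0$ depends only on the label and has law $p^0$. By (b), the cross-sectional law of $(\alpha^0,h^1,g^1,\alpha^1,\dots)$ is the same for every $\omega$, and $\bar p^{\,n}=w^n$.

**Step 4: check (T) and (M).** Fix any agent $i$ and consider the sequence
$$\alpha^0_i,\ h^1_i,\ g^1_i,\ \alpha^1_i,\ h^2_i,\ \dots$$
Knowing an initial segment of this sequence is the same as knowing which rectangle of the corresponding partition contains $z_i$. The point $z_i$ is uniform on a vertical segment, and all cuts are horizontal. So, conditionally on all earlier terms,
$$h^n_i\text{ has law }b_{\alpha^{n-1}_i,\,\cdot}\,,\qquad g^n_i\text{ has law }\kappa^{\bar p^{\,n}}_{h^n_i},\qquad \alpha^n_i\text{ has law }\nu_{h^n_i,\,g^n_i}.\tag{4}$$
This gives (T).

Now let $j$ have a different label from $i$, which excludes only a null set of agents. By (a), the sequences of $i$ and $j$ are independent. So at each stage, given all earlier terms of both sequences, the joint law of the two next terms is the product of their laws in (4). That product is the right side of the corresponding line of (M). It depends only on variables that are conditioned on in the left side of that line. The tower property therefore gives (M).

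It remains to prove the extra claim that the matchings preserve $\lambda$. Give $V_t$ its trace measure. Regrouping coordinates as $((s,x(t)),x|_{\mathbb T\setminus\{t\}})$ identifies $I$ with the completed product $Z\times V_t$. The map $\Psi_\omega$ is this identification followed by the area-preserving Borel shear $(s,v)\mapsto(s,v+y(s))$ of $Z$. So $\Psi_\omega$ is an isomorphism of measure spaces, and $\sigma^n_\omega$ preserves $\lambda$. ∎

## 5. The static theorems

This section uses the axiom of choice to select pairings. Write $\mathfrak c$ for the cardinality of the continuum. Then $|V|=|I|=\mathfrak c$, since $\mathfrak c^{\aleph_0}=\mathfrak c$. Any set of cardinality $\mathfrak c$ has a full matching.

Every set of positive measure in $I$ has cardinality $\mathfrak c$. Indeed, it contains a nonempty set that depends on only countably many coordinates, and any other coordinate can be varied freely.

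**Theorem 3** ([4, Theorem 2.6]). *On the Fubini extension of Section 3, let $\beta:I\to S$ be any measurable type function, with law $p$, and let $q\in[0,1]^S$. There is a map $\pi:I\times\Omega\to I\cup\{J\}$ such that:*

* *every $\pi_\omega$ is a partial matching;*
* *$g=\beta\circ\pi$ is $\mathcal W$-measurable, where $\beta(J)=J$;*
* *$g_i$ has law $\kappa^p_{\beta(i)}$ for almost every $i$;*
* *for every $i$, the variables $g_i$ and $g_j$ are independent for almost every $j$.*

*Proof.* If $p_k>0$, partition $\mathbb T$ into half-open intervals $U_{kc}$ of lengths $\kappa^p_k(c)$, for $c\in S\cup\{J\}$. If $p_k=0$, let $U_{kJ}=\mathbb T$ and let the other $U_{kc}$ be empty. Define a $\mathcal W$-measurable map $\gamma$ by setting $\gamma(i,\omega)=c$ when $u(i,\omega)\in U_{\beta(i),c}$. For $k,l\in S$, let
$$E_{kl}(\omega)=\{i:\beta(i)=k,\ \gamma(i,\omega)=l\}.$$

If $p_k\kappa^p_k(l)=0$, this set is empty. By (2), there is a null set $N\subset\Omega$ outside which $\lambda(E_{kl}(\omega))=p_k\kappa^p_k(l)$ for all $k,l$. By (1), for $\omega\notin N$ the sets $E_{kl}(\omega)$ and $E_{lk}(\omega)$ are therefore both empty or both of cardinality $\mathfrak c$.

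For such $\omega$, pair these two sets by a bijection when $k<l$, choose a full matching of each $E_{kk}(\omega)$, and leave the other agents unmatched. For $\omega\in N$, leave everyone unmatched. Then $g=\gamma$ off $I\times N$, and $g=J$ on $I\times N$. So $g$ is measurable, and (3) gives the required laws and independence. ∎

The last theorem also prescribes the law of the partner's identity. Its proof is a compact variant of the approach of Podczeck and Puzzello [7], and I do not claim its strategy as new.

**Theorem 4** ([4, Theorem 2.4]). *There are an atomless agent space $(I,\mathcal I,\lambda)$, a sample space $(\Omega,\mathcal F,P)$, a Fubini extension and a measurable map $\pi:I\times\Omega\to I$ such that:*

1. *every $\pi_\omega$ is a full matching that preserves $\lambda$;*
2. *the variables $\pi_i$, $i\in I$, are independent, each with law $\lambda$;*
3. *for any $A_1,A_2\in\mathcal I$, we have $\lambda(A_1\cap\pi_\omega^{-1}A_2)=\lambda(A_1)\lambda(A_2)$ for almost every $\omega$.*

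*Consequently, for every measurable type function $\alpha$, the process $\alpha\circ\pi$ is measurable, and its random variables are independent, each with the law of $\alpha$.*

*Proof.* This time let $(I,\mathcal I,\lambda)$ be the completion of $V$. Since $x(0)$ is uniform, $\lambda$ is atomless and countable sets are null.

For $t\in\mathbb T$, define $(\theta_tx)(r)=x(t-r)$. This is a measure-preserving involution of $I$. Its fixed set $F_t$ is null, because it lies in $\{x(r)=x(t-r)\}$ for any $r$ with $2r\ne t$. Also $|F_t|=\mathfrak c$, because $F_t$ contains every function that is constant on $\{0,t\}$ and zero elsewhere. Let
$$\Omega=\{(t,\phi):\ t\in\mathbb T,\ \phi\text{ is a full matching of }I,\ \phi=\theta_t\ \lambda\text{-a.e.}\}\subset\mathbb T\times I^I .$$

We claim that $\Omega$ meets every measurable set $E$ of positive product measure. The set $E$ depends only on $t$ and on the coordinates in some countable $C\subset I$. For almost every $(t,f)$, the numbers $f(i)(0)$, $i\in C$, are distinct and avoid $\{j(0):j\in C\}$. Choose such a point $(t,f)\in E$. Then $f$ is injective on $C$, and $f(C)\cap C=\varnothing$. Put
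$$D=C\cup f(C),\qquad N=F_t\cup D\cup\theta_tD .$$
The set $N$ is null and $\theta_t$-invariant, and $|N\setminus D|=\mathfrak c$. Let $\phi$ pair each $i\in C$ with $f(i)$, be any full matching on $N\setminus D$, and equal $\theta_t$ off $N$. Then $(t,\phi)\in\Omega\cap E$, which proves the claim.

Give $\Omega$ the completed trace measure, and put $\pi(i,(t,\phi))=\phi(i)$. Statements 1 and 2 hold by construction, and $t$ is uniform and independent of $(\pi_i)_{i\in I}$.

For statement 3, choose a countable $R\subset\mathbb T$ such that, up to null sets, $A_1$ and $A_2$ depend only on the coordinates in $R$. Up to a null set, $\pi_\omega^{-1}A_2$ then depends only on the coordinates in $t-R$. These are disjoint from $R$ unless $t$ lies in the countable set $R+R$. This proves statement 3.

Finally, apply Lemma 2 with $X=I$ and $u=\pi$. The second line of (2) is statement 3. The first holds because each $B\in\mathcal F$ is independent of all but countably many $\pi_i$. ∎

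## 6. Remarks

**Independence of all agents.** Condition (M) concerns almost all pairs, and Section 4 proves it for all pairs with distinct labels. A small change makes the histories of all agents mutually independent. Fix an injection $e:I\to\mathbb T$, where $I$ is the space of Section 3, and use $u(i,\omega)=x(t)+y(e(i))$. Then $u_i=y(e(i))$ almost surely, and $u_\omega=x(t)$ off a countable set. So (2) and (b) still hold, and (a) holds with all the points independent. In place of (c), note that $z_\omega^{-1}(Z_{kl})$ and $z_\omega^{-1}(Z_{lk})$ are both empty or both of cardinality $\mathfrak c$, and pair them as in Theorem 3. Step 4 then gives (M) for all $i\ne j$. These pairings need not preserve $\lambda$, a property that Theorem 3.1 of [4] does not require.

**Scope.** As in Theorem 3.1 of [4], independence in Theorem 1 concerns types, not partners' identities. The proof uses only two facts about $\kappa^w_k$: it is a distribution when $w_k>0$, and it satisfies (1). It therefore applies unchanged to any directed-search probabilities with these properties, and to parameters that vary with time. The enduring partnerships of [3] are not treated here.
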